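\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{conjecture}[theorem]{Conjecture}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{Z}_{\ge0}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\lcm}{lcm}

\begin{document}

\title[Quantum positivity]{Quantum positivity for almost all skew-symmetrizable cluster algebras}
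\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In every rank and for every symmetrizer, we prove the quantum positivity conjecture for all exchange matrices outside a set of density zero.
\end{abstract}

\section{Introduction}

Fomin and Zelevinsky \cite{FZ} showed that a cluster variable is a Laurent polynomial in any cluster, and they predicted that its coefficients are nonnegative. Lee and Schiffler \cite{LS} confirmed this for skew-symmetric exchange matrices. Gross, Hacking, Keel and Kontsevich \cite{GHKK} then treated all skew-symmetrizable ones.

In the quantum cluster algebras of Berenstein and Zelevinsky \cite{BZ}, the Laurent coefficients lie in $\ZZ[q^{\pm1/2}]$. The \emph{quantum positivity conjecture} says that they lie in $\NN[q^{\pm1/2}]$. The main cases in the literature are the following.
\begin{itemize}
\item \emph{Skew-symmetric matrices.} This is Davison's theorem \cite{Dav}. The acyclic case had been settled in \cite{KQ}, and Davison and Mandel \cite{DM} extended the result to quantum theta functions.
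\item \emph{Small rank.} Rank two follows from Rupel's noncommutative formula \cite{Ru}. Rank three was proved recently by Tang \cite{T}.
\item \emph{Special families}, such as the algebras attached to unpunctured orbifolds \cite{Hu}.
\end{itemize}
The route taken in \cite{GHKK,DM} does not extend to the general case. Already in rank two, quantum greedy elements and quantum theta functions can have negative coefficients \cite{LLRZ,CFM}.

Our main theorem has no restriction on the rank, on the symmetrizer, or on the presence of oriented cycles.

\begin{theorem}\label{thm main}
Let $B=(b_{ij})$ be a skew-symmetrizable $n\times n$ integer matrix, and put $c_{ij}=\gcd(b_{ij},b_{ji})$. Suppose that
\begin{enumerate}
\item $c_{ij}\ge2$ for all $i\ne j$;
\item $c_{ik}c_{kj}\ge 2c_{ij}$ whenever $b_{ik}$, $b_{kj}$ and $b_{ji}$ are all positive.
\end{enumerate}
If $B$ is the principal part of some seed of a quantum cluster algebra, then the quantum positivity conjecture holds in that algebra, for all cluster monomials and all seeds.
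\end{theorem}

The hypotheses concern a single seed, and almost every matrix satisfies them. For a fixed symmetrizer, the proportion of exceptions among the matrices with all $c_{ij}\le H$ is $O(\log H/H)$; see section~\ref{sect generic}.

We do not prove the conjecture in full. Theorem~\ref{thm main} does not apply to a seed with a vanishing off-diagonal entry, and Remark~\ref{rem limit} gives a $4\times4$ matrix for which our method fails.

The theorem comes from a formula. Theorem~\ref{thm formula} expresses each Laurent coefficient as the graded dimension of an explicit quotient of two spaces of symmetric polynomials. The formula requires a lift of $B$ to the group ring of a group of roots of unity, whose entries never have coefficients of both signs along the mutation sequence. We show that under the hypotheses of Theorem~\ref{thm main} one lift works for all sequences at once. Apart from the quantum Laurent phenomenon, the proof uses only algebra with polynomials.

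Several ingredients have precedents. The spaces of polynomials come from shuffle algebras \cite{FO,KS}, and giving the variables degrees equal to the symmetrizer is familiar from \cite{KL,NW}. Our mutation step is modeled on the reflections of Nichols algebras \cite{He} and on the duality of Baxter polynomials in \cite{BPZ}. The freeness argument is an adaptation of the usual one for Hopf modules \cite{MM}. Lifts are a form of cyclic unfolding, see \cite{FST}, and the induction in section~\ref{sect expanding} follows the idea of Warkentin's forks \cite{W}.

Section~\ref{sect qca} fixes conventions. Lifts and the spaces of polynomials are introduced in section~\ref{sect lifts}. In section~\ref{sect result} we state the formula and deduce Theorem~\ref{thm main}, and in section~\ref{sect proof} we prove the formula. Section~\ref{sect generic} contains the application to generic matrices.

\section{Quantum cluster algebras}\label{sect qca}

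We follow \cite{BZ}, and we write $v=q^{1/2}$ and $[a]_+=\max(a,0)$. For vectors, $[\;]_+$ is taken entrywise.

Let $\widetilde B=(b_{ij})$ be an $\tilde n\times n$ integer matrix, $\tilde n\ge n$, with columns $b^1,\dots,b^n$. Its top $n\times n$ block $B$ is the \emph{principal part}. Let $\Lambda$ be a skew-symmetric integral form on $\ZZ^{\tilde n}$. The pair $(\Lambda,\widetilde B)$ is \emph{compatible} if there are positive integers $d_1,\dots,d_n$ with
\[
\Lambda(b^k,g)=d_kg_k\qquad(g\in\ZZ^{\tilde n},\ 1\le k\le n).
\]
Then $d_ib_{ij}=\Lambda(b^i,b^j)$ is skew-symmetric and the $b^k$ are linearly independent.

The \emph{quantum torus} $\cT$ has the $\ZZ[v^{\pm1}]$-basis $X^g$, $g\in\ZZ^{\tilde n}$, with $X^gX^h=v^{\Lambda(g,h)}X^{g+h}$. These data form a \emph{seed}. Its cluster variables are $X_i=X^{\varepsilon_i}$, where $\varepsilon_i$ are the standard basis vectors. Its \emph{cluster monomials} are the $X^g$ with $g_1,\dots,g_n\ge0$.

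\begin{definition}
Let $1\le k\le n$. Let $E$ be the involution of $\ZZ^{\tilde n}$ which fixes $\varepsilon_i$ for $i\neq k$ and sends $\varepsilon_k$ to $-\varepsilon_k+[-b^k]_+$. The \emph{mutation in direction $k$} is the seed given by $\Lambda'(g,h)=\Lambda(Eg,Eh)$, by
\[
b'_{ij}=\begin{cases}-b_{ij}&\text{if }k\in\{i,j\},\\
b_{ij}+[-b_{ik}]_+b_{kj}+b_{ik}[b_{kj}]_+&\text{otherwise,}\end{cases}
\]
and by $X_k'=X^{E\varepsilon_k}+X^{E\varepsilon_k+b^k}$ and $X_i'=X_i$ for $i\ne k$.
\end{definition}

The new pair is compatible with the same $d_i$. Directly from the definition,
\begin{equation}\label{eq E}
Eb'^k=-b^k,\qquad Eb'^j=b^j+[b_{kj}]_+b^k\quad(j\ne k).
\end{equation}
Iterating mutations attaches a seed to every vertex $t$ of the $n$-regular tree.

\begin{theorem}[Quantum Laurent phenomenon, {\cite[Corollary 5.2]{BZ}}]
Every cluster monomial $u$, of any seed, lies in the quantum torus of every seed $t$.
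\end{theorem}

We write $u_t$ for the resulting expansion.

\begin{conjecture}[Quantum positivity]
The coefficients of $u_t$ in the basis $\{X^g\}$ belong to $\NN[v^{\pm1}]$.
\end{conjecture}

Let $\widehat\cT$ be the ring of formal sums $\sum c_gX^g$, $c_g\in\ZZ((v))$, supported in a finite union of translates of $\sum_i\NN b^i$. It contains the invertible elements
\[
\Psi_k=\prod_{a\ge0}\bigl(1+v^{d_k(2a+1)}X^{b^k}\bigr).
\]
Let $t'$ be the mutation of $t$ in direction $k$, and let $\iota:\cT'\to\cT$ be the isomorphism $X'^g\mapsto X^{Eg}$. The next lemma is the decomposition of mutation due to Fock and Goncharov \cite{FG}.

\begin{lemma}\label{lem FG}
For every cluster monomial $u$ we have $u_t=\Psi_k\,\iota(u_{t'})\,\Psi_k^{-1}$ in $\widehat\cT$.
\end{lemma}

\begin{proof}
We have $X^{b^k}X^g=v^{2d_kg_k}X^gX^{b^k}$. So $\Psi_k$ commutes with $X^g$ if $g_k=0$, and $\Psi_kX^g\Psi_k^{-1}=X^g+X^{g+b^k}$ if $g_k=-1$. Hence the homomorphism $f\mapsto\Psi_k\iota(f)\Psi_k^{-1}$ sends each $X_i'$ to its expansion at $t$. The formula therefore holds for $(X_k')^Nu$ when $N$ is large, and we cancel the factor $(X_k')^N$, which is invertible in $\widehat\cT$.
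\end{proof}

\section{Lifts and spaces of symmetric polynomials}\label{sect lifts}

\subsection{Lifts of exchange matrices}
Let $\Gamma\subset\CC^*$ be the cyclic group of order $\lcm(d_1,\dots,d_n)$, and let $\Gamma_i$ be its subgroup of order $d_i$. For $D=\sum D(\lambda)\lambda\in\ZZ[\Gamma]$ put $D^*=\sum D(\lambda)\lambda^{-1}$. Inequalities in the group ring are meant coefficientwise. We write $i\to j$ if $b_{ij}>0$.

\begin{definition}
A \emph{lift} of $B$ is a family $D_{ij}\in\ZZ[\Gamma]$, $i\neq j$, such that $D_{ji}=-D_{ij}^*$, the element $D_{ij}$ is invariant under multiplication by $\Gamma_i$ and by $\Gamma_j$, and its coefficients add up to $d_ib_{ij}$. The lift is \emph{coherent} if for all $i\ne j$ we have $D_{ij}\ge0$ or $D_{ij}\le0$.

The \emph{mutation} $D'=\mu_kD$ of a coherent lift is given by
\[
D'_{ij}=\begin{cases}
-D_{ij}&\text{if }k\in\{i,j\},\\
D_{ij}+D_{ik}D_{kj}/d_k&\text{if }i\to k\to j,\\
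D_{ij}-D_{ik}D_{kj}/d_k&\text{if }j\to k\to i,\\
D_{ij}&\text{otherwise.}
\end{cases}
\]
\end{definition}

The element $D_{ik}D_{kj}/d_k$ is integral because both factors are $\Gamma_k$-invariant. Its coefficients add up to $d_ib_{ik}b_{kj}$. Thus $\mu_kD$ is a lift of the mutated matrix. It need not be coherent, but if it is, then $\mu_k\mu_kD=D$.

The integer $d_ib_{ij}=-d_jb_{ji}$ is a multiple of $\lcm(d_i,d_j)=|\Gamma_i\Gamma_j|$, and the quotient is $\pm c_{ij}$. So every $B$ has the coherent \emph{standard lift}
\[
D_{ij}=\operatorname{sgn}(b_{ij})\,c_{ij}\sum_{\lambda\in\Gamma_i\Gamma_j}\lambda .
\]

\subsection{Expanding mutation classes}\label{sect expanding}
Let $D$ be a coherent lift. We say that $D$ is \emph{thick} if every $D_{ij}$ has a coefficient of absolute value at least $2$. An index $k$ is \emph{expanding} if
\begin{equation}\label{eq exp}
D_{ik}D_{kj}/d_k\ \ge\ 2D_{ji}^*\qquad\text{whenever } i\to k\to j\to i .
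\end{equation}
An index $r$ is a \emph{pivot} if $i\to r\to j$ implies $j\to i$.

\begin{lemma}\label{lem fork}
Let $D$ be coherent and thick, and let $1\le k\le n$. Suppose that either all indices are expanding, or there is a pivot $r\neq k$ such that all indices other than $r$ are expanding. Then $D'=\mu_kD$ is coherent and thick, $k$ is a pivot for $D'$, and all indices other than $k$ are expanding for $D'$.
\end{lemma}

\begin{proof}
By thickness, the indices other than $k$ are partitioned into $I^-=\{i:i\to k\}$ and $I^+=\{j:k\to j\}$. Let $i\in I^-$ and $j\in I^+$. Then
\begin{equation}\label{eq half}
D'_{ij}=D_{ij}+\frac{D_{ik}D_{kj}}{d_k}\ \ge\ \frac{D_{ik}D_{kj}}{2d_k}.
\end{equation}
This is clear if $i\to j$. If $j\to i$, it is \eqref{eq exp}, because $D_{ij}=-D_{ji}^*$.

Choose $\lambda,\nu$ with $D_{ik}(\lambda)\ge2$ and $D_{kj}(\nu)\ge2$. By $\Gamma_k$-invariance, the coefficient of $\lambda\nu$ in $D_{ik}D_{kj}$ is at least $4d_k$. So $D'_{ij}\ge0$ and $D'_{ij}(\lambda\nu)\ge2$. The entries which do not join $I^-$ and $I^+$ change at most by a sign. Hence $D'$ is coherent and thick. After the mutation we have $j\to k\to i$ and $i\to j$ for all $i\in I^-$, $j\in I^+$, so $k$ is a pivot.

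It remains to check \eqref{eq exp} for $D'$ on each oriented triangle, at every corner other than $k$.

Suppose first that the triangle does not contain $k$. All arrows between $I^-$ and $I^+$ now point to $I^+$, so the triangle lies inside $I^-$ or inside $I^+$. It is therefore also an oriented triangle for $D$, with the same entries. We claim that it does not contain $r$. Indeed, suppose it is $a\to r\to b\to a$. If $r\in I^-$, then $a\to r\to k$ forces $a\in I^+$, since $r$ is a pivot. If $r\in I^+$, then $k\to r\to b$ forces $b\in I^-$. Both are impossible. So the three corners are expanding for $D$, and the inequalities carry over.

Suppose now that the triangle is $k\to i\to j\to k$, with $i\in I^-$ and $j\in I^+$. We have $D'_{ki}=D_{ik}^*$ and $D'_{jk}=D_{kj}^*$, so the inequality at the corner $i$ reads
\[
D_{ik}^*D'_{ij}/d_i\ \ge\ 2D_{kj}.
\]
The coefficient of any $\rho\in\Gamma_k$ in $D_{ik}^*D_{ik}$ is $\sum_\lambda D_{ik}(\lambda)^2$. This is at least $4d_i$, since a coefficient which is at least $2$ is repeated along a coset of $\Gamma_i$. As $D_{kj}$ is $\Gamma_k$-invariant, we get $D_{ik}^*D_{ik}D_{kj}\ge4d_id_kD_{kj}$. Together with \eqref{eq half} this gives the inequality. At the corner $j$, the same argument with $D_{kj}D_{kj}^*$ gives $D'_{ij}D_{kj}^*/d_j\ge2D_{ik}$.
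\end{proof}

\begin{proposition}\label{prop coherent}
If $B$ satisfies the hypotheses of Theorem~\ref{thm main}, then its standard lift stays coherent under every sequence of mutations.
\end{proposition}

\begin{proof}
The standard lift is thick by (1). The product of the sums of the elements of the subgroups $\Gamma_i\Gamma_k$ and $\Gamma_k\Gamma_j$ is supported on $\Gamma_i\Gamma_k\Gamma_j$. Each of its coefficients there equals the order of the intersection of the two subgroups, which is at least $d_k$. So if $i\to k\to j\to i$, then $D_{ik}D_{kj}/d_k$ has coefficients at least $c_{ik}c_{kj}$ on $\Gamma_i\Gamma_j$. By (2), all indices are expanding.

Lemma~\ref{lem fork} now applies inductively to any sequence in which consecutive directions are distinct. Since $\mu_k\mu_kD=D$, these sequences suffice.
\end{proof}

\subsection{Spaces of symmetric polynomials}\label{sect spaces}
Fix a seed and a vector $g\in\ZZ^{\tilde n}$. Put $I=\{1,\dots,n,\infty\}$ and $b^\infty=g$. A \emph{letter} of color $i\le n$ is a variable of degree $d_i$. There is one further letter, of color $\infty$, which carries no variable. We write $\doteq$ for equality up to a factor in $\CC^*$.

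A \emph{kernel} for $g$ is a family of nonzero homogeneous polynomials $\zeta_{ij}(x,z)$, for $i\ne j$ in $I$, where $x$ has color $i$ and $z$ has color $j$, whose degrees $a_{ij}$ satisfy
\begin{equation}\label{eq a}
a_{ij}-a_{ji}=\Lambda(b^i,b^j).
\end{equation}
If $i$ or $j$ is $\infty$, then $\zeta_{ij}$ has only one variable. We also put $\zeta_{ii}(x,z)=1/(x-z)$. For two letters $p,p'$, we write $\zeta(p,p')$ for the appropriate $\zeta_{ij}$ evaluated at their variables.

\begin{definition}\label{def kernel}
The \emph{kernel of $(D,g)$}, for a coherent lift $D$, is defined as follows. For $i\neq j$ in $\{1,\dots,n\}$,
\[
\zeta_{ij}(\sigma^{d_i},\tau^{d_j})=\prod_{\lambda\in\Gamma}(\sigma-\lambda\tau)^{[D_{ij}(\lambda)]_+},\qquad
\zeta_{i\infty}(x)=x^{[g_i]_+},\qquad \zeta_{\infty i}(x)=x^{[-g_i]_+}.
\]
\end{definition}

The product is a polynomial in $\sigma^{d_i}$ and $\tau^{d_j}$, because $D_{ij}$ is $\Gamma_i\Gamma_j$-invariant. This kernel has two properties which we shall use.
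\begin{enumerate}
\item[(K1)] For all $i\ne j$ in $I$, at least one of $\zeta_{ij}$ and $\zeta_{ji}$ equals $1$.
\item[(K2)] As a polynomial in any one of its variables, $\zeta_{ij}$ has its leading coefficient in $\CC^*$. Moreover $\zeta_{ij}(0,z)\neq0$ for $i,j\le n$.
\end{enumerate}

Let $\zeta$ be any kernel. For $e\in\NN^I$ with $e_\infty\le1$, take $e_i$ letters of each color $i$. For a total order $\prec$ on these letters put
\[
K_\prec=\prod_{p\prec p'}\zeta(p,p').
\]
Let $\Sym$ denote the sum over all permutations of the letters which preserve colors.

\begin{definition}
The space $\cW_e$ is the $\CC$-span of the elements $\Sym(fK_\prec)$, where $f$ is any polynomial and $\prec$ is any total order. We put
\[
\cU=\bigoplus_{e_\infty=0}\cW_e,\qquad \cM=\bigoplus_{e_\infty=1}\cW_e .
\]
The subspace $\cM^\circ\subset\cM$ is spanned by the $\Sym(fK_\prec)$ for which the last letter of $\prec$ is not $\infty$. Finally,
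\[
V=\cM/\cM^\circ .
\]
\end{definition}

The elements of $\cW_e$ are polynomials. Indeed, after multiplication by the Vandermonde determinant of each color they become alternating polynomials. The spaces $\cW_e$ and $\cM^\circ_e$ are stable under multiplication by symmetric polynomials.

For $f\in\cW_e$ and $h\in\cW_{e'}$ with $e_\infty+e'_\infty\le1$, the \emph{shuffle product} is
\[
f*h=\sum f(x')\,h(x'')\prod_{p\in x',\ p'\in x''}\zeta(p,p').
\]
The sum runs over the splittings of the letters of $e+e'$ into sets $x'$ and $x''$ of types $e$ and $e'$. This product corresponds to concatenating total orders. Therefore $\cU$ is an algebra, $\cM$ is a $\cU$-bimodule, and $\cM^\circ=\cM*\cU_+$, where $\cU_+$ is the sum of the $\cU_e$ with $e\neq0$.

Put
\[
\gamma(e)=\sum_{i\in I}e_ib^i,\qquad \chi(e)=\sum_{i\le n}d_ie_i^2-\sum_{i\ne j}a_{ij}e_ie_j .
\]
The \emph{weight} of a homogeneous $f\in\cW_e$ is $\wt f=2\deg f+\chi(e)$. Counting degrees and using \eqref{eq a}, we get
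\begin{equation}\label{eq wt}
\wt(f*h)=\wt f+\wt h+\Lambda(\gamma(e),\gamma(e')).
\end{equation}
For a graded subquotient $Z$ of $\cU$ or of $\cM$, let $Z_{e,w}$ be its part of type $e$ and weight $w$, and put
\[
\ch Z=\sum_{e,w}\dim Z_{e,w}\,v^wX^{\gamma(e)}\in\widehat\cT .
\]
The twist in \eqref{eq wt} is the same as the one in the product of $\widehat\cT$. So if $*$ identifies a space with $Z\otimes Z'$, then its character is $\ch Z\cdot\ch Z'$.

\begin{lemma}\label{lem cancel}
Let $\zeta$ and $\tilde\zeta$ be kernels for $g$. Suppose that for each pair $i\ne j$ there is a polynomial $\eta_{ij}$ with
\[
\tilde\zeta_{ij}(x,z)\doteq\eta_{ij}(x,z)\,\zeta_{ij}(x,z),\qquad \tilde\zeta_{ji}(z,x)\doteq\eta_{ij}(x,z)\,\zeta_{ji}(z,x).
\]
Then $\zeta$ and $\tilde\zeta$ give the same $\ch\cU$ and the same $\ch\cM$.
\end{lemma}

\begin{proof}
Let $\eta$ be the product of the $\eta_{ij}$ over all unordered pairs of letters of different colors. It is symmetric, and $\widetilde K_\prec\doteq\eta K_\prec$ for every order. So $\widetilde\cW_e=\eta\cW_e$. Multiplication by $\eta$ raises degrees by $\deg\eta$, while $\tilde\chi(e)=\chi(e)-2\deg\eta$. Hence it preserves weights.
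\end{proof}

\section{Main result}\label{sect result}

For a mutation in direction $k$ and a vector $g\in\ZZ^{\tilde n}$, define $g'=\mu_kg$ by
\begin{equation}\label{eq g}
Eg'=g+[g_k]_+b^k .
\end{equation}
With the convention $b^\infty=g$, this extends \eqref{eq E} to $j=\infty$.

\begin{theorem}\label{thm formula}
Let $t_0,t_1,\dots,t_\ell=t$ be a sequence of seeds, each obtained from the previous one by a mutation. Suppose that the principal part at $t_0$ has a coherent lift which stays coherent along this sequence, and let $D$ be the resulting lift at $t$. Let $u=X^{g^0}$ be a cluster monomial of $t_0$, and let $g$ be obtained from $g^0$ by applying \eqref{eq g} along the sequence. Then
\[
u_t=\sum_{e,w}\dim V_{e,w}\;v^wX^{\gamma(e)},
\]
where $V=\cM/\cM^\circ$ is formed with the kernel of $(D,g)$.
\end{theorem}

We prove this in section~\ref{sect proof}. Our main theorem is a direct consequence.

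\begin{proof}[Proof of Theorem~\ref{thm main}]
Start with the standard lift of $B$. By Proposition~\ref{prop coherent}, mutation attaches a coherent lift to every vertex of the tree, and the lifts at adjacent vertices are mutations of each other. So Theorem~\ref{thm formula} applies to the path between any two seeds. The coefficients of $u_t$ are then dimensions of vector spaces.
\end{proof}

\begin{remark}
If $B$ is skew-symmetric, then $b_{ij}\ne0$ implies $d_i=d_j$, and the standard lift mutates into the standard lift. So Theorem~\ref{thm formula} also recovers the theorems of Lee--Schiffler \cite{LS} and Davison \cite{Dav}.
\end{remark}

\section{Proof of Theorem \ref{thm formula}}\label{sect proof}

We need two propositions.

\begin{proposition}\label{prop free}
For the kernel of any pair $(D,g)$ with $D$ coherent, $\cM$ is a free right $\cU$-module, and $\ch\cM=\ch V\cdot\ch\cU$.
\end{proposition}

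\begin{proposition}\label{prop reflect}
Let $t'$ be the mutation of $t$ in direction $k$. Suppose that $D$ and $D'=\mu_kD$ are both coherent, and let $g'=\mu_kg$. Form $\cU,\cM$ with the kernel of $(D,g)$ and $\cU',\cM'$ with the kernel of $(D',g')$. Then there are series $C$ and $C_\infty$ such that
\begin{align*}
\ch\cU&=\Psi_k\,C,& \iota(\ch\cU')&=C\,\iota(\Psi_k'),\\
\ch\cM&=\Psi_k\,C_\infty,& \iota(\ch\cM')&=C_\infty\,\iota(\Psi_k').
\end{align*}
The series $C$ has constant term $1$ and is supported on the monoid $\Sigma$ generated by the vectors $b^j+ab^k$, with $j\le n$, $j\ne k$ and $0\le a\le[b_{kj}]_+$. The series $C_\infty$ is supported on finitely many translates of $\Sigma$.
\end{proposition}

The identities on the left hold in $\widehat\cT$, and those on the right hold in $\iota(\widehat\cT')$. By \eqref{eq E}, the monoid $\Sigma$ lies in both $\sum\NN b^i$ and $\sum\NN Eb'^i$. So $C_\infty C^{-1}$ is the same series in both rings.

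Assuming the propositions, we prove the theorem by induction on $\ell$. By Proposition~\ref{prop free}, we must show that $u_t=\ch\cM\cdot(\ch\cU)^{-1}$.

Let $\ell=0$. Then $g_i\ge0$ for all $i\le n$, so $\zeta_{\infty i}=1$. Every $K_\prec$ is therefore a polynomial multiple of the one obtained by moving $\infty$ to the front. Hence $\cM=1_\infty*\cU$, where $1_\infty$ is the constant $1$ of type $\varepsilon_\infty$. This gives $\ch\cM=X^g\ch\cU$, as required.

Suppose the formula holds at $t$, and let $t'$ be the next seed. Proposition~\ref{prop reflect} gives
\[
u_t=\Psi_k\,C_\infty C^{-1}\,\Psi_k^{-1},\qquad \iota\bigl(\ch\cM'\cdot(\ch\cU')^{-1}\bigr)=C_\infty C^{-1}.
\]
By Lemma~\ref{lem FG}, the first equation says that $C_\infty C^{-1}=\iota(u_{t'})$. The second then gives the formula at $t'$. It remains to prove the two propositions.

\subsection{Proof of Proposition \ref{prop free}}
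Choose homogeneous elements $m_\alpha\in\cM$ whose classes form a basis of $V$. Since $\cM^\circ=\cM*\cU_+$, induction on the number of letters shows that they generate $\cM$ as a right $\cU$-module. We must show that they are independent. The character formula then follows from \eqref{eq wt}.

Suppose that $\sum m_\alpha*u_\alpha=0$ in $\cM_e$, where the sum is nonempty and all $u_\alpha$ are nonzero. Among the types of the $m_\alpha$ which occur, choose one, $e'$, with the largest number of letters. Split the letters of $e$ into a set $x'$ of type $e'$, which contains $\infty$, and the complementary set $x''$.

Let $\mathbb F$ be the field of rational functions in $x''$, and let $R$ be the ring of formal power series over $\mathbb F$ in the variables of $x'$. Let $\widehat\cM^\circ\subset R$ consist of the series all of whose homogeneous components lie in $\cM^\circ_{e'}\otimes\mathbb F$. This subspace is stable under multiplication by symmetric series. It contains $\Sym(\phi K_{\prec'})$ for every $\phi\in R$ and every order $\prec'$ on $x'$ which does not end in $\infty$; here $\Sym$ permutes $x'$ only.

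The product $m_\alpha*u_\alpha$ is a linear combination of elements $\Sym(fK_\prec)$, where $\prec$ is the concatenation of an order for $m_\alpha$ with an order for $u_\alpha$. Each term of such a symmetrization is a placement of the letters in the positions of $\prec$. Group the terms according to the placement of the letters of $x''$. Every factor $\zeta(p,p')$ which involves a letter of $x''$ belongs to $R$. So each group has the form $\Sym(\phi K_{\prec'})$ with $\phi\in R$, where $\prec'$ is the order induced on the remaining positions.

If one of the remaining positions belongs to $u_\alpha$, then $\prec'$ does not end in $\infty$, and the group lies in $\widehat\cM^\circ$. Otherwise all letters of $x'$ are placed in $m_\alpha$. By the choice of $e'$, this happens only if $m_\alpha$ has type $e'$, and then these terms add up to
\[
\kappa\,m_\alpha(x')\,u_\alpha(x''),\qquad \kappa=\prod_{p\in x',\ p'\in x''}\zeta(p,p').
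\]
The series $\kappa$ is symmetric in $x'$, and its constant term is nonzero by (K2). Multiplying by $\kappa^{-1}$, we obtain
\[
\sum_{m_\alpha\text{ of type }e'}u_\alpha(x'')\,m_\alpha(x')\in\widehat\cM^\circ .
\]
The classes of these $m_\alpha$ are linearly independent in $V_{e'}\otimes\mathbb F$. So the corresponding $u_\alpha$ vanish, which is a contradiction. \qed

\subsection{Proof of Proposition \ref{prop reflect}}
Write $d=d_k$, and let $\zeta$ and $\zeta'$ be the kernels of $(D,g)$ and $(D',g')$.

\subsubsection{The mutated kernel}
Define a family $\tilde\zeta$ as follows. For distinct $i,j\in I\setminus\{k\}$,
\begin{gather*}
\tilde\zeta_{kj}(x,z)=\zeta_{jk}(z,x),\qquad \tilde\zeta_{jk}(z,x)=\zeta_{kj}(x,z),\\
\tilde\zeta_{ij}(y,z)=\zeta_{ij}(y,z)\,\Res_x\bigl(\zeta_{ik}(y,x),\zeta_{kj}(x,z)\bigr),
\end{gather*}
where $\Res_x$ is the resultant.

We compute this resultant for $i,j\le n$ with $i\to k\to j$. Put $y=\sigma^{d_i}$ and $z=\tau^{d_j}$. The roots of $\zeta_{kj}(\,\cdot\,,z)$ are the $(\nu\tau)^d$, $\nu\in\Gamma/\Gamma_k$, with multiplicities $D_{kj}(\nu)$. So, up to a constant, the resultant is
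\[
\prod_{\nu\in\Gamma/\Gamma_k}\ \prod_{\lambda\in\Gamma}(\sigma-\lambda\nu\tau)^{D_{ik}(\lambda)D_{kj}(\nu)}=\prod_{\lambda\in\Gamma}(\sigma-\lambda\tau)^{(D_{ik}D_{kj}/d)(\lambda)} .
\]
If $i$ or $j$ is $\infty$, the resultant is a nonzero monomial, by (K2). In all cases it is nonzero of degree $a_{ik}a_{kj}/d$. Thus $\tilde a_{ij}=a_{ij}+a_{ik}a_{kj}/d$.

By \eqref{eq E} and \eqref{eq g}, we have $Eb'^j=b^j+(a_{kj}/d)\,b^k$ for all $j\in I\setminus\{k\}$. Therefore
\[
\Lambda'(b'^i,b'^j)=a_{ij}-a_{ji}+(a_{ik}a_{kj}-a_{jk}a_{ki})/d=\tilde a_{ij}-\tilde a_{ji},
\]
and likewise $\Lambda'(b'^k,b'^j)=\tilde a_{kj}-\tilde a_{jk}$. So $\tilde\zeta$ is a kernel for $g'$ at $t'$.

For $i,j\le n$, the computation above shows that
\[
\frac{\tilde\zeta_{ij}(y,z)}{\tilde\zeta_{ji}(z,y)}\doteq\prod_{\lambda\in\Gamma}(\sigma-\lambda\tau)^{D'_{ij}(\lambda)}\doteq\frac{\zeta'_{ij}(y,z)}{\zeta'_{ji}(z,y)} .
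\]
If $i$ or $j$ is $\infty$, the two outer ratios are monomials of the same degree, so they again agree up to a constant. Since $D'$ is coherent, one of $\zeta'_{ij},\zeta'_{ji}$ equals $1$. Hence $\tilde\zeta_{ij}$ and $\tilde\zeta_{ji}$ are obtained from $\zeta'_{ij}$ and $\zeta'_{ji}$ by multiplication by a common polynomial, up to constants. By Lemma~\ref{lem cancel}, we may compute $\ch\cU'$ and $\ch\cM'$ with $\tilde\zeta$. We write $\widetilde\cW$ and $\widetilde K_\prec$ for the objects formed with this kernel.

\subsubsection{The letters of color $k$}
Fix $\bar e\in\NN^I$ with $\bar e_k=0$ and $\bar e_\infty\le1$. We treat all the types $\bar e+h\varepsilon_k$, $h\ge0$, together. Let $S$ be the polynomial ring in the variables of the letters of $\bar e$, and let $\KK$ be its field of fractions. From now on, $\Sym$ permutes only these letters.

Let $\prec$ be an order on them, say $p_1\prec\dots\prec p_r$. For a variable $x$ of color $k$, put
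\[
\alpha_s=\zeta(x,p_s),\qquad \beta_s=\zeta(p_s,x),\qquad P=\alpha_1\cdots\alpha_r,\qquad Q=\beta_1\cdots\beta_r .
\]
These are elements of $S[x]$ with leading coefficients in $\CC^*$. By (K1), for each $s$ one of $\alpha_s,\beta_s$ equals $1$. The polynomials $P$ and $Q$ are symmetric and do not depend on $\prec$. They are coprime in $\KK[x]$, because the resultants computed above are nonzero. Let $N$ and $N'$ be their degrees in $x$, so that
\[
dN=\sum_ja_{kj}\bar e_j,\qquad dN'=\sum_ja_{jk}\bar e_j .
\]
For $0\le s\le r$ put
\[
G_s=\beta_1\cdots\beta_s\,\alpha_{s+1}\cdots\alpha_r,\qquad \widetilde G_s=\alpha_1\cdots\alpha_s\,\beta_{s+1}\cdots\beta_r=PQ/G_s .
\]
Let $J_\prec$ and $\widetilde J_\prec$ be the ideals of $S[x]$ generated by the $G_s$ and by the $\widetilde G_s$. Both contain $P=G_0=\widetilde G_r$.

Multiplication by the Vandermonde determinant identifies the symmetric polynomials over $\KK$ in $h$ variables of color $k$ with $\bigwedge^h_\KK\KK[x]$. A letter $x$ of color $k$ placed between $p_s$ and $p_{s+1}$ contributes the factor $G_s(x)$ to the kernel product. Symmetrizing over the letters of color $k$ produces a determinant. Therefore
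\begin{equation}\label{eq W}
\bigoplus_h\cW_{\bar e+h\varepsilon_k}=\sum_\prec\Sym\Bigl(K_\prec\,{\textstyle\bigwedge}J_\prec\Bigr),\qquad
\bigoplus_h\widetilde\cW_{\bar e+h\varepsilon_k}=\sum_\prec\Sym\Bigl(\widetilde K_\prec\,{\textstyle\bigwedge}\widetilde J_\prec\Bigr).
\end{equation}
Here $\bigwedge J$ denotes the $S$-span of all wedge products of elements of $J$, including the empty product.

Let $A\subset\KK[x]$ be the space of polynomials of degree less than $N$. We identify it with $\KK[x]/(P)$. Put $\cL_\prec=J_\prec\cap A$ and $\widetilde\cL_\prec=\widetilde J_\prec\cap A$. Division by $P$ gives
\[
J_\prec=\cL_\prec\oplus P\,S[x],\qquad \widetilde J_\prec=\widetilde\cL_\prec\oplus P\,S[x].
\]
Define subspaces of $\bigwedge_\KK A$ by
\[
\cC_{\bar e}=\sum_\prec\Sym\Bigl(K_\prec\,{\textstyle\bigwedge}\cL_\prec\Bigr),\qquad
\widetilde\cC_{\bar e}=\sum_\prec\Sym\Bigl(\widetilde K_\prec\,{\textstyle\bigwedge}\widetilde\cL_\prec\Bigr).
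\]
Since $P$ is symmetric, the two spaces in \eqref{eq W} are the tensor products over $\CC$ of $\cC_{\bar e}$ and of $\widetilde\cC_{\bar e}$ with the exterior algebra on the elements $x^aP$, $a\ge0$.

The polynomial $x^a\in\cU_{\varepsilon_k}$ has weight $d(2a+1)$. Up to sign, wedging with $x^aP$ is left multiplication by $x^a$ for the kernel $\zeta$, because $P=G_0$. It is right multiplication by $x^a$ for the kernel $\tilde\zeta$, because $P=\widetilde G_r$. By \eqref{eq wt}, the characters of the two spaces in \eqref{eq W} are
\begin{equation}\label{eq chars}
\Psi_k\cdot\ch\cC_{\bar e}\qquad\text{and}\qquad\ch\widetilde\cC_{\bar e}\cdot\Psi_k' .
\end{equation}
We shall show that $\ch\cC_{\bar e}=\iota(\ch\widetilde\cC_{\bar e})$.

\subsubsection{Dual lattices}
Define a symmetric bilinear form on $A=\KK[x]/(P)$ by
\[
\langle f,f'\rangle=\text{the sum of the residues of }\ \frac{ff'}{PQ}\,dx\ \text{ at the roots of }P .
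\]
It takes values in $\KK$ and commutes with permutations of the letters. It is homogeneous of degree
\[
\delta=d(1-N-N').
\]
Put $\mathrm{vol}=1\wedge x\wedge\dots\wedge x^{N-1}$.

\begin{lemma}\label{lem dual}
The $S$-modules $\cL_\prec$ and $\widetilde\cL_\prec$ are free of rank $N$, and the form is a perfect $S$-valued pairing between them. The wedge product of a basis of $\cL_\prec$ equals $\Delta_\prec\mathrm{vol}$, where
\[
\Delta_\prec\doteq\prod_{s'<s}\Res_x(\beta_{s'},\alpha_s)\doteq\widetilde K_\prec/K_\prec .
\]
\end{lemma}

\begin{proof}
We have $\alpha_sG_s=\beta_sG_{s-1}$ and $\alpha_s\widetilde G_{s-1}=\beta_s\widetilde G_s$. Dividing by $\alpha_s$ and using induction on $s$, we see that modulo $P$ the modules $\cL_\prec$ and $\widetilde\cL_\prec$ are spanned over $S$ by
\[
f_{s,a}=x^aG_s\quad\text{and}\quad\tilde f_{s,a}=x^a\widetilde G_{s-1}\qquad(1\le s\le r,\ 0\le a<\deg_x\alpha_s),
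\]
respectively. Each family has $N$ members.

The value $\langle f_{s,a},\tilde f_{s',a'}\rangle$ is the sum of the residues of $x^{a+a'}G_s/G_{s'-1}$ at the roots of $P$.

If $s<s'$, then $G_s/G_{s'-1}=\prod_{s<i<s'}\alpha_i/\beta_i$. This has no pole at a root of $P$, so the value is $0$.

If $s\ge s'$, then $G_s/G_{s'-1}=\prod_{s'\le i\le s}\beta_i/\alpha_i$. All its poles are roots of $P$. The value is then the coefficient of $x^{-1}$ in the expansion at infinity, which lies in $S$.

If $s=s'$, then $\alpha_s$ is not constant, so $\beta_s=1$. The value is $0$ for $a+a'<\deg_x\alpha_s-1$, and it lies in $\CC^*$ for $a+a'=\deg_x\alpha_s-1$.

Thus the Gram matrix has entries in $S$ and is block triangular, with diagonal blocks invertible over $S$. This proves the first assertion.

For the second, consider the elements $x^a\alpha_{s+1}\cdots\alpha_r$, with the same range of $(s,a)$. They have degrees $0,\dots,N-1$ in $x$ and leading coefficients in $\CC^*$. So they form a basis of $S[x]/(P)$ whose wedge product is $\doteq\mathrm{vol}$. In this basis the matrix of the $f_{s,a}$ is block triangular. Its $s$-th diagonal block is multiplication by $\beta_1\cdots\beta_s$ on $S[x]/(\alpha_s)$, whose determinant is the resultant of these two polynomials, up to a constant.

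By (K1), $\Res_x(\beta_{s'},\alpha_s)$ is constant when $p_{s'}$ and $p_s$ have the same color, in particular when $s'=s$. When the colors differ, it equals $\tilde\zeta(p_{s'},p_s)/\zeta(p_{s'},p_s)$ by the definition of $\tilde\zeta$.
\end{proof}

\subsubsection{Conclusion}
By Lemma~\ref{lem dual} the form is nondegenerate. Extend it to exterior powers by determinants, and define the Hodge star $\star:\bigwedge^hA\to\bigwedge^{N-h}A$ by
\[
\langle\star\omega,\omega'\rangle\,\mathrm{vol}=\omega\wedge\omega'\qquad(\omega'\in{\textstyle\bigwedge^{N-h}}A).
\]
It is a $\KK$-linear bijection which commutes with $\Sym$ and does not depend on $\prec$.

Take a basis of $\cL_\prec$ and the dual basis of $\widetilde\cL_\prec$. The star of a wedge product of vectors of the first basis is $\pm\Delta_\prec$ times the wedge product of the complementary vectors of the second. By Lemma~\ref{lem dual},
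\[
\star\Bigl(K_\prec\,{\textstyle\bigwedge^h}\cL_\prec\Bigr)=\widetilde K_\prec\,{\textstyle\bigwedge^{N-h}}\widetilde\cL_\prec .
\]
Hence $\star$ maps $\cC_{\bar e}$ bijectively onto $\widetilde\cC_{\bar e}$. It sends the type $\bar e+h\varepsilon_k$ to the type $\bar e+(N-h)\varepsilon_k$. These types give the same exponent of $X$, since
\[
E\Bigl(\sum_j\bar e_jb'^j+(N-h)b'^k\Bigr)=\sum_j\bar e_jb^j+Nb^k-(N-h)b^k=\gamma(\bar e+h\varepsilon_k).
\]

We check that $\star$ preserves weights. A homogeneous $\omega\in\bigwedge^hA$ corresponds to a symmetric polynomial of degree $\deg\omega-d\binom h2$. Moreover $\chi(\bar e+h\varepsilon_k)=\chi(\bar e)+dh^2-dh(N+N')$. So
\[
\wt\omega=2\deg\omega+\chi(\bar e)+h\delta .
\]
The same formula holds for $\tilde\zeta$, with $\chi(\bar e)$ replaced by $\tilde\chi(\bar e)=\chi(\bar e)-dNN'$. The definition of $\star$ gives $\deg\star\omega=\deg\omega-d\binom N2-(N-h)\delta$. Therefore
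\begin{align*}
\wt\star\omega&=2\deg\omega-dN(N-1)-2(N-h)\delta+\chi(\bar e)-dNN'+(N-h)\delta\\
&=\wt\omega-N\bigl(\delta+d(N+N'-1)\bigr)=\wt\omega .
\end{align*}
This proves $\ch\cC_{\bar e}=\iota(\ch\widetilde\cC_{\bar e})$.

Let $C$ be the sum of the $\ch\cC_{\bar e}$ with $\bar e_\infty=0$, and let $C_\infty$ be the sum of those with $\bar e_\infty=1$. The four identities of the proposition follow from \eqref{eq chars}. Only $0\le h\le N$ occurs in $\cC_{\bar e}$, and $\cC_0=\CC$. This gives the statements on the supports and on the constant term. The proofs of Proposition~\ref{prop reflect} and of Theorem~\ref{thm formula} are complete. \qed

\section{Application to generic exchange matrices}\label{sect generic}

Fix $n\ge2$ and positive integers $d_1,\dots,d_n$. Let $\mathcal B(H)$ be the set of $n\times n$ integer matrices $B$ such that $(d_ib_{ij})$ is skew-symmetric and $c_{ij}\le H$ for all $i\neq j$.

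\begin{theorem}
The proportion of the matrices in $\mathcal B(H)$ which fail the hypotheses of Theorem~\ref{thm main} is $O(\log H/H)$, with an implied constant depending only on $n$. In particular, the quantum positivity conjecture holds for a set of exchange matrices of density one.
\end{theorem}

\begin{proof}
The integers $d_ib_{ij}/\lcm(d_i,d_j)=\pm c_{ij}$, for $i<j$, identify $\mathcal B(H)$ with the set of integer points of $[-H,H]^{\binom n2}$. If the hypotheses fail, then either one coordinate has absolute value at most $1$, or two distinct coordinates have a product of absolute value less than $2H$. There are $O(H\log H)$ pairs of integers in $[-H,H]$ with such a product, out of $(2H+1)^2$ pairs.
\end{proof}

\begin{corollary}
Let $B$ be skew-symmetrizable with no zero off-diagonal entry. Then the quantum positivity conjecture holds for $aB$, for every integer $a\ge2\max c_{ij}$.
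\end{corollary}

\begin{proof}
We have $ac_{ij}\ge2$ and $a^2c_{ik}c_{kj}\ge a^2\ge2ac_{ij}$.
\end{proof}

\begin{remark}
Suppose that $B$ satisfies the hypotheses of Theorem~\ref{thm main} and has an oriented triangle. Then so does every matrix in its mutation class have an oriented triangle. Indeed, by Lemma~\ref{lem fork}, each mutation moving away from $B$ either produces such a triangle, or takes place at a sink or a source and preserves the existing ones. Only a fraction $n!/2^{\binom n2}$ of the sign patterns have no oriented triangle. So in large rank, most of the algebras covered by Theorem~\ref{thm main} have no acyclic seed.
\end{remark}

\begin{remark}\label{rem limit}
Coherent lifts do not exist along every mutation sequence. Take $(d_1,d_2,d_3,d_4)=(1,2,1,3)$ and the oriented square $1\to2\to3\to4\to1$, with $c_{ij}=1$ on its sides and $b_{13}=b_{24}=0$. This is one of the matrices of Labardini-Fragoso and Zelevinsky \cite{LZ} which admit no unfolding. Every coherent lift has $D_{13}=0$. After the mutations in directions $2$ and $4$, the entry $D_{13}$ is the sum of a coset of $\Gamma_2$ minus the sum of a coset of $\Gamma_4$. These cosets have $2$ and $3$ elements, and they share at most one. So $D_{13}$ has coefficients of both signs. We do not know whether quantum positivity holds for this matrix.
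\end{remark}

\end{document}
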